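# Recovering the SALI, the GALI and the Lyapunov spectrum from Lagrangian descriptors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos indicators based on the Lagrangian descriptors (LDs) of neighboring orbits agree with the Smaller Alignment Index (SALI) for most orbits, but this agreement is empirical and relies on fitted thresholds. We introduce a matrix of LD differences and prove that it recovers the whole tangent map of an analytic conservative system of any dimension. It therefore gives the values of the SALI, of all Generalized Alignment Indices (GALIs) and of all finite time Lyapunov exponents. Outside a set of initial conditions of volume $\eta$, the relative error after $n$ steps is $O(\eta e^{-n})$, provided that the grid spacing $\sigma$ times the largest stretching along the orbit is below $(\eta e^{-\sqrt n})^C$. This is the coarsest grid on which the method can work, up to a subexponential factor. The only further hypothesis is a short time rank condition, which we verify for the standard map, the Hénon–Heiles system and a class of Hamiltonians with arbitrarily many degrees of freedom. For the first two models, the resulting test and the SALI test with threshold $\varepsilon$ and final time $T$ agree with probability at least $1-T\sigma^c/\varepsilon$.

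> **Variational chaos indicators follow infinitesimal perturbations of an orbit. Lagrangian descriptors only accumulate one number along each orbit of a grid, and have been regarded as a convenient but less informative substitute. We show that, for most initial conditions, these numbers contain the variational information almost up to the time at which neighboring orbits fully separate. The estimates hold at finite times, so they cover sticky orbits as well as regular and strongly chaotic ones.**

## I. INTRODUCTION

The Lyapunov exponents (LEs) [1], the SALI [2] and the GALI [3] are all functions of the tangent map along an orbit, and are usually computed from the variational equations. One can avoid these equations by following nearby orbits which are repeatedly moved back to the reference one. Many Manda, Hillebrand and Skokos [4] computed the GALI in this way and gave leading order error estimates. Without renormalization, finite differences on a grid are routinely used to estimate the largest finite time LE [5].

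Hillebrand *et al.* [6] showed that chaos can also be detected from a grid of LDs [7], through the difference (DNLD) and the ratio (RNLD) of the LDs of neighboring orbits. They typically found more than 90% agreement with the SALI for the Hénon–Heiles system and the standard map, with many of the errors due to sticky orbits. Second derivatives of LDs were used in Refs. [8,9], and a four-dimensional map was studied in Ref. [10]. Jiménez-López and García-Garrido reported agreement above 98% with a single close neighbor, supported by heuristic upper bounds [11]. They also analyzed a single-orbit index under Diophantine or mixing assumptions [12]. These works give no bound on the disagreement with the SALI at a finite time and spacing, and they do not recover its value or the Lyapunov spectrum.

In this paper we obtain both. Theorem 1 recovers the tangent map from one scalar LD, in any dimension and without renormalization. Theorem 2 bounds the disagreement with the SALI, using the SALI's own threshold.

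Using consecutive values of a scalar as coordinates is the idea behind delay embedding [13] and the estimation of LEs from time series [14]. Our rank condition is a quantitative form of observability [15]. The main difficulty is to show that a *finite* separation behaves like an infinitesimal one for almost as long as it stays small. Pesin theory [16] gives asymptotic statements of this kind, with no rate. We prove a finite time statement with a loss of only $e^{C\sqrt n}$ (Proposition 1). Its proof subdivides curves in the spirit of Yomdin [17] and Burguet [18], and uses Cartan's estimate [19].

Section II defines the method. Section III contains the results, their proofs and their application to specific models. In Sect. IV we discuss their scope.

## II. TECHNIQUES

Let $X\subset\mathbb R^d$ be a compact connected real analytic manifold of dimension $N\ge2$. Let $f$ be an analytic diffeomorphism of $X$ preserving a probability measure $\mu$ with smooth positive density, which we call volume. For a Hamiltonian flow, $X$ is a compact component of an energy surface without equilibria, $f$ is the time-$\tau$ map and $\mu$ is the Liouville measure. The letters $C,c$ denote positive constants that may change from line to line. They depend only on the system, the LD and the charts chosen below.

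We write
$$
x_n=f^n(x),\qquad A_n=Df^n(x),\qquad \Lambda_n=\max_{0\le j\le n}\|A_j\|\ge1 .
$$
If $s_1(n)\ge\dots\ge s_N(n)$ are the singular values of $A_n$, the finite time LEs are $n^{-1}\ln s_k(n)$. Conservation of volume gives
$$
c\le s_1(n)\cdots s_N(n)\le C,\qquad \|A_n^{-1}\|\le C\Lambda_n^{N-1}. \tag{1}
$$
For deviation vectors $w_i$ tangent to $X$, put $\hat v_i=A_nw_i/\|A_nw_i\|$. Then
$$
\mathrm{SALI}(n)=\min_\pm\|\hat v_1\pm\hat v_2\|,\qquad 
\mathrm{GALI}_k(n)=\|\hat v_1\wedge\dots\wedge\hat v_k\|. \tag{2}
$$

A forward LD is a sum $M_n(x)=\sum_{j=0}^{n-1}\varphi(x_j)$ with $\varphi$ bounded. For the $p$-norm LD of a map, $\varphi(x)=\sum_i|f(x)^{(i)}-x^{(i)}|^p$. For the arc length LD of a flow, $\varphi(x)$ is the phase space length traveled in time $\tau$.

### A. The matrix of LDs of neighboring orbits

Let $\Phi=(M_1,\dots,M_N):X\to\mathbb R^N$. Since LDs are additive,
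$$
\Phi(x_n)=\big(M_{n+k}(x)-M_n(x)\big)_{k=1}^N .
$$
The derivative of the right-hand side is therefore $D\Phi(x_n)A_n$. We approximate it on a grid and then remove the short time factor $D\Phi(x_n)$.

Cover $X$ by the images of finitely many closed cubes, under analytic charts defined on neighborhoods of these cubes. Assign to each point the first cube that covers it. If $x=\psi(u)$ in this chart, write $x\oplus te_i=\psi(u+te_i)$ and $E(x)=D\psi(u)$. On a torus with its usual coordinates, $\oplus$ is addition and $E$ is the identity.

The central difference with $r$ neighbors on each side is
$$
\mathcal D_rh=\frac1\sigma\sum_{l=1}^r
\frac{(-1)^{l+1}(r!)^2}{l\,(r-l)!\,(r+l)!}\,\big[h(l\sigma)-h(-l\sigma)\big]. \tag{3}
$$
It is the derivative at $0$ of the polynomial interpolating $h$ at $0,\pm\sigma,\dots,\pm r\sigma$.

**Definition 1. The Matrix of Neighboring orbits' Lagrangian Descriptors (MNLD).** This is the $N\times N$ matrix
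$$
Y_n(x)_{ki}=\mathcal D_r\big[t\mapsto M_{n+k}(x\oplus te_i)-M_n(x\oplus te_i)\big].
$$
The reconstructed tangent map is
$$
\widehat A_n=E(x_n)\,Y_0(x_n)^{-1}\,Y_n(x)\,E(x)^{-1}. \tag{4}
$$
The LD versions of the SALI, the GALIs and the finite time LEs are obtained by replacing $A_n$ with $\widehat A_n$.

The factor $Y_0(x_n)$ needs $2rN$ additional orbit segments of only $N$ steps each. To recognize when the grid has become too coarse, we also use a running maximum of the differences that enter the DNLD,
$$
\Delta_n=\max_{i\le N}\ \max_{k\le n+N}\,|M_k(x\oplus\sigma e_i)-M_k(x)|.
$$

### B. Resolving LDs

Some condition on $\varphi$ is needed, since a constant $\varphi$ carries no information. The following one allows for the cusps and jumps of the $p$-norm LD.

**Definition 2. Resolving LD.** An LD is *resolving* if there are $\gamma>0$ and a measurable function $\kappa:X\to[0,1]$ such that $\mu\{\kappa\le a\}\le Ca^\gamma$ for all $a>0$ and, whenever $\kappa(z)>0$:

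1. $\Phi$ extends holomorphically to the ball of $\mathbb C^d$ with center $z$ and radius $\kappa(z)$, where its norm is at most $1/\kappa(z)$;
2. $\|D\Phi(z)^{-1}\|\le1/\kappa(z)$.

This involves only $N$ steps of the dynamics. We verify it for specific models in Sects. III D and III E.

## III. ANALYTICAL RESULTS

### A. The range of the linear approximation

Fix $\rho\le1$ and $b\ge2$ such that $f$ extends holomorphically, with $\|Df\|\le b$, to a neighborhood of the closed complex $\rho$-neighborhood of $X$. Put
$$
F_j(t)=f^j(x\oplus te_i).
$$
Let $R_n(x)$ be the largest $R\le\rho_0$ such that, for all $i$ and all $j\le n$, the function $F_j$ is holomorphic on $|t|<R$ and satisfies $\|F_j(t)-x_j\|\le\rho$ there. The constant $\rho_0$ is chosen so small that $R_0\equiv\rho_0$.

Cauchy's estimate gives $R_n\le C/\Lambda_n$. For most points this is nearly an equality.

**Proposition 1.** *For $0<\eta\le1/2$, outside a set of volume $\eta/2$,*
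$$
R_n\Lambda_n\ge(\eta e^{-\sqrt n})^{C}\qquad\text{for all }n\ge1 .
$$

We need a form of Cartan's estimate [19], whose proof we include. Dyadic subintervals are those obtained by repeated halving.

**Lemma 1.** *Let $h$ be holomorphic near $|w|\le7$, with $|h|\le1$ there and $\max_{|w|\le5}|h|\ge e^{-A}$, where $A\ge1$. Then $|h|\ge e^{-CA}$ on $[-\frac12,\frac12]$, except on a family of proper dyadic subintervals $J$ with $\sum|J|^{1/2}\le1$.*

*Proof.* Let $a_1,\dots,a_\nu$ be the zeros in $|w|\le6$, counted with multiplicity, and write
$$
h(w)=h_0(w)\prod_k\frac{7(w-a_k)}{49-\bar a_kw}.
$$
The maximum principle gives $|h_0|\le1$. On $|w|\le5$ the modulus of each factor is bounded by an absolute constant smaller than 1. Hence $\nu\le CA$ and $\max_{|w|\le5}|h_0|\ge e^{-A}$. Harnack's inequality for $-\ln|h_0|$ on $|w|<6$ gives $|h_0|\ge e^{-CA}$ on $|w|\le\frac12$. There each factor has modulus at least $|w-a_k|/8$, so
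$$
\ln|h(w)|\ge-CA-\int_0^1\frac{\nu(w,a)}a\,da,
$$
where $\nu(w,a)$ counts the zeros within distance $a$ of $w$.

If $\nu(w,a)\le20\nu\sqrt a$ for all $a\le1$, the integral is at most $40\nu$ and the bound follows. Every other point of the interval is the center of a disc of some radius $a$ containing more than $20\nu\sqrt a$ zeros. By Vitali's covering lemma, these points are covered by the fivefold enlargements of a disjoint family of such discs. Disjointness gives $\sum\sqrt a\le1/20$. The part of the interval in each enlarged disc is covered by two dyadic intervals of length less than $20a\le1/20$. Thus $\sum|J|^{1/2}\le2\sqrt{20}/20<1$. ∎

*Proof of Proposition 1.* Fix $n$ and a coordinate segment in one cube. Parametrize it by $t\in[0,1]$, and denote its image under $f^j$ by $F_j(t)$. Put
$$
B=\lceil\sqrt n\,\rceil,\qquad \lambda(t)=\max\{1,\max_{j\le n}\|F_j'(t)\|\}\le C\Lambda_n .
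$$
All constants will be uniform in the segment. We ignore the endpoints of dyadic intervals.

*Step 1: exit times.* For a dyadic interval $I$, let $D_a(I)$ be the closed complex disc with the same center and radius $a|I|$. We consider only intervals of length at most $\ell_0$, a fixed dyadic length so small that $\operatorname{diam}F_0(D_8(I))\le\rho$. Let $m(I)\in[1,\infty]$ be the first $j$ with $\operatorname{diam}F_j(D_8(I))>\rho$.

A set of diameter at most $\rho$ that meets $X$ lies in a ball on which $f$ is $b$-Lipschitz. Hence $F_{m(I)}$ is holomorphic on $D_8(I)$, and its image has diameter at most $b\rho$. For the same reason, $m(I)\le n$ forces $|I|\ge cb^{-n}$. Such intervals therefore occur in at most $Cn$ dyadic generations.

If $J\subsetneq I$ is dyadic, then $D_8(J)\subset D_5(I)$, and so $m(J)\ge m(I)$.

*Step 2: a dichotomy.* Suppose that $m=m(I)\le n$. Call $I$ *flat* if
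$$
\operatorname{diam}F_m(D_5(I))\le\rho\,b^{-B}.
$$
In this case $m(J)>m(I)+B$ for all dyadic $J\subsetneq I$. Since $n\le B^2$, a nested chain contains at most $B$ flat intervals.

If $I$ is not flat, let $t_I$ be its center and consider
$$
w\mapsto |I|\,F_m'(t_I+|I|w)/(b\rho).
$$
By Cauchy's estimate its norm is at most 1 on $|w|\le7$. Since $I$ is not flat, its norm is at least $b^{-B-1}/10$ somewhere on $|w|\le5$. Lemma 1, applied to one component, gives a constant $C_1$ such that
$$
\lambda(t)\ge e^{-C_1B}/|I| \tag{5}
$$
on $I$, except on proper dyadic subintervals $J$ with $\sum|J|^{1/2}\le|I|^{1/2}$.

*Step 3: counting.* Fix $k\ge1$. Let $Z(I)$ be the set of $t\in I$ at which (5) fails and whose dyadic interval of length $2^{-k}|I|$ has exit time at most $n$. We claim that
$$
|Z(I)|\le2^{(B-k)/2}|I|. \tag{6}
$$
Start from the cover $\{I\}$ of $Z(I)$. Treat each member $J$ longer than $2^{-k}|I|$ as follows.

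- If $m(J)>n$, discard it. By Step 1 it does not meet $Z(I)$.
- If $J$ is flat, replace it by its two halves.
- Otherwise, replace it by its exceptional intervals from Step 2. On the rest of $J$ we have $\lambda\ge e^{-C_1B}/|J|\ge e^{-C_1B}/|I|$, so no point of $Z(I)$ is lost.

Give $J$ the weight $2^{-a/2}|J|^{1/2}$, where $a\le B$ counts the flat intervals that were halved in producing it. None of the three operations increases the total weight. After at most $k$ rounds, all members have length at most $2^{-k}|I|$, and $\sum|J|^{1/2}\le2^{B/2}|I|^{1/2}$. Multiplying by $(2^{-k}|I|)^{1/2}$ proves (6).

*Step 4: conclusion.* The union of all $Z(I)$ has measure at most $Cn\,2^{(B-k)/2}$. Take $t$ outside it, and let $I_*$ be the smallest interval containing $t$ with $m(I_*)\le n$. The half of $I_*$ containing $t$ has exit time larger than $n$. Thus $F_0,\dots,F_n$ vary by at most $\rho$ on the disc of radius $|I_*|$ about $t$.

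If $2^k|I_*|\le\ell_0$, then (5) holds at $t$ for the ancestor of $I_*$ of length $2^k|I_*|$. This gives
$$
|I_*|\,\lambda(t)\ge2^{-k}e^{-C_1B}.
$$
If $2^k|I_*|>\ell_0$, or if $I_*$ does not exist, the radius $2^{-k}\ell_0$ is admissible and $\lambda\ge1$.

Apply Fubini's theorem in each direction and each cube. We obtain $R_n\Lambda_n\ge c\,2^{-k}e^{-C_1B}$ outside a set of volume $Cn\,2^{(B-k)/2}$. Some $k\le C(\sqrt n+\ln\eta^{-1})$ makes this volume at most $\eta/(4n^2)$. Summing over $n$ completes the proof. ∎

For slowly separating orbits an elementary estimate is better.

**Proposition 2.** *For every $x$ and every $n\ge1$, we have $R_n\ge c/(n\Lambda_n^{N+1})$.*

*Proof.* In charts centered along the orbit, a small complex displacement obeys $z_{j+1}=L_jz_j+O(\|z_j\|^2)$, uniformly in $j$. Put $P_j=L_{j-1}\cdots L_0$ and $z_j=P_j\xi_j$. For $j\le n$ we have $\|P_j\|\le C\Lambda_n$ and, by (1), $\|P_j^{-1}\|\le C\Lambda_n^{N-1}$. Hence
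$$
\|\xi_{j+1}-\xi_j\|\le C\Lambda_n^{N+1}\|\xi_j\|^2 .
$$
If $\|\xi_0\|\le c/(n\Lambda_n^{N+1})$ with $c$ small, induction gives $\|\xi_j\|\le2\|\xi_0\|$ and $\|z_j\|\le Cc$ for all $j\le n$. So the displaced orbit stays in the charts and within $\rho$ of the reference orbit. ∎

### B. Recovering the tangent map

**Theorem 1.** *Suppose that the LD is resolving. For each $0<\eta\le1/2$ there is a set $X_\eta$ of volume at least $1-\eta$ with the following property. Let $x\in X_\eta$, $n\ge1$, $r\ge1$ and $\sigma>0$, and put*
$$
g=\big(\eta^{-1}\min\{e^{\sqrt n},\,n\Lambda_n\}\big)^{C}.
$$

*(a) If $gr\sigma\Lambda_n\le1$, then $\widehat A_n$ is well defined and*
$$
\delta_n:=\|\widehat A_nA_n^{-1}-\mathrm{Id}\|\le g\Lambda_n^N\,(gr\sigma\Lambda_n)^{2r}. \tag{7}
$$

*(b) If $g\sigma\le1$, then $g^{-1}\min\{1,\sigma\Lambda_n\}\le\Delta_n\le g\min\{1,\sigma\Lambda_n\}$.*

Both statements remain true when $g$ is increased to $(e^{\sqrt n}/\eta)^C$. With this value, $g\sigma\le1$ and $\Delta_n<1/(g^2r)$ imply the hypothesis of (a). On $X_\eta$ that hypothesis can therefore be checked from the LD values.

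*Proof.* By invariance of $\mu$ and Definition 2, outside a set of volume $\eta/2$ we have
$$
\kappa(x_j)\ge[c\eta/(j+1)^2]^{1/\gamma}\qquad\text{for all }j\ge0 .
$$
Define $X_\eta$ by removing this set and the one in Proposition 1.

Let $G$ have the same form as $g$, with a sufficiently large exponent. By Propositions 1 and 2, for all $j\le n$,
$$
\kappa(x_j)\ge1/G,\qquad R_j\ge1/(G\Lambda_j).
$$
We may also assume that $G$ exceeds $n+N$ and all fixed constants below. We prove the theorem with $g=G^{11}$.

Put $a_j=1/(2G^2\Lambda_j)$. The Schwarz lemma gives $\|F_j(t)-x_j\|\le1/(2G)$ for $|t|\le a_j$. On this disc $h_j=\Phi\circ F_j$ is therefore holomorphic, with
$$
\|h_j\|\le G,\qquad h_j'(0)=D\Phi(x_j)A_jE(x)e_i. \tag{8}
$$

(a) Let $h$ be holomorphic and bounded by $G$ on $|t|\le a$, where $r\sigma\le a/2$. With $\omega(t)=\prod_{|l|\le r}(t-l\sigma)$, Hermite's interpolation formula gives
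$$
h'(0)-\mathcal D_rh=\frac{\omega'(0)}{2\pi \mathrm i}\oint_{|t|=a}\frac{h(t)}{t\,\omega(t)}\,dt .
$$
Here $|\omega'(0)|\le(r\sigma)^{2r}$, and $|\omega|\ge a(a/2)^{2r}$ on the contour. Thus
$$
\|h'(0)-\mathcal D_rh\|\le(G/a)(2r\sigma/a)^{2r}. \tag{9}
$$

Put
$$
O=D\Phi(x_n)E(x_n),\qquad P=E(x_n)^{-1}A_nE(x),\qquad q=4G^2r\sigma\Lambda_n\le4G^{-9}.
$$
Apply (9) to $h_n$ with $a=a_n$, and to $t\mapsto\Phi(x_n\oplus te_i)$ with $a=1/(2G^2)$. We obtain
$$
\begin{aligned}
Y_n(x)&=OP+Z_1, & \|Z_1\|&\le CG^3\Lambda_nq^{2r},\\
Y_0(x_n)&=O+Z_0, & \|Z_0\|&\le CG^3q^{2r}.
\end{aligned}
$$
Since $\|O^{-1}\|\le CG$, we have $\|O^{-1}\|\|Z_0\|\le1/2$. So $Y_0(x_n)$ has an inverse of norm at most $CG$, and
$$
\|Y_0(x_n)^{-1}Y_n(x)-P\|=\|Y_0(x_n)^{-1}(Z_1-Z_0P)\|\le CG^4\Lambda_nq^{2r}.
$$
Together with (1), this proves (7).

(b) We always have $\Delta_n\le2(n+N)\sup|\varphi|\le G^2$, which gives the upper bound if $\sigma>a_n$. If $\sigma\le a_n$, the Schwarz lemma gives $\|h_j(\sigma)-h_j(0)\|\le4G^3\sigma\Lambda_n$ for $j\le n$. Each $M_k$ with $k\le n+N$ is a sum of at most $n+1$ components of these $h_j$. Hence $\Delta_n\le4G^4\sigma\Lambda_n$.

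For the lower bound, take the largest $j\le n$ with $\sigma\Lambda_j\le G^{-8}$. It exists because $g\sigma\le1$. Since $\Lambda_{j+1}\le b\Lambda_j$,
$$
\sigma\Lambda_j\ge\min\{\sigma\Lambda_n,\;G^{-8}/b\}.
$$
Decreasing $j$ without changing $\Lambda_j$, we may assume that $\|A_j\|=\Lambda_j$. By (8), $\|h_j'(0)\|\ge2\Lambda_j/G^2$ for some $i$. By Cauchy's estimate, the Taylor remainder at $t=\sigma$ is at most
$$
2G(\sigma/a_j)^2=8G^5(\sigma\Lambda_j)^2\le\sigma\Lambda_j/G^2 .
$$
Therefore $2\sqrt N\,\Delta_n\ge\|h_j(\sigma)-h_j(0)\|\ge\sigma\Lambda_j/G^2$, which gives the claim. ∎

A relative error bound controls even exponentially small indices.

**Lemma 2.** *If $\delta_n\le\delta\le1/3$, the LD versions of the SALI and of each singular value are within a factor $1+3\delta$ of the true values. For the $\mathrm{GALI}_k$ the factor is $(1+3\delta)^k$.*

*Proof.* The singular values of $W=\widehat A_nA_n^{-1}$ lie in $[1-\delta,1+\delta]$. So $W$ multiplies $k$-dimensional volumes by a factor between $(1-\delta)^k$ and $(1+\delta)^k$. This settles the singular values and the GALIs.

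The maps induced by $W^{\pm1}$ on the unit sphere have derivatives of norm at most $(1+\delta)/(1-\delta)\le1+3\delta$. The angle $\theta\le\pi/2$ between two lines thus changes by at most this factor. By concavity, so does $\mathrm{SALI}=2\sin(\theta/2)$. ∎

**Corollary 1.** *For a resolving LD there is a constant $C'$ with the following property. If $x\in X_\eta$, $r=\lceil\sqrt n\,\rceil$ and*
$$
\sigma\Lambda_n\le(\eta e^{-\sqrt n})^{C'}, \tag{10}
$$
*then $\delta_n\le\eta e^{-n}$. The SALI, all GALIs and all singular values are then recovered with relative error $O(\eta e^{-n})$.*

*Proof.* Since $r\le e^{\sqrt n}$, the last factor in (7) is at most $(\eta e^{-n})^{2(C'-C-1)}$. The other factors have product at most $(e^{\sqrt n}/\eta)^Cb^{Nn}$. Take $C'$ large and use Lemma 2. ∎

In particular, take $\sigma=e^{-\alpha n}$. For almost every $x$ whose maximum LE is below $\alpha$, condition (10) holds for all large $n$. At these points all $N$ reconstructed exponents converge to the LEs.

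### C. Agreement with the SALI classification

Choose $x$ according to $\mu$, and choose $w_1,w_2$ independently and uniformly among the unit tangent vectors at $x$. The *SALI test* stops at the first $n\in[1,T]$ with $\mathrm{SALI}(n)\le\varepsilon$ and declares the orbit chaotic. If there is no such $n$, it declares the orbit regular. The *LD test* does the same with $\widehat A_n$.

Let $P_A$ be the probability that the LD test is defined and gives the same verdict at the same step.

**Theorem 2.** *Suppose that the LD is resolving, and that either $N=2$, or $N=3$ and $f$ is the time-$\tau$ map of a flow without equilibria. Let $T\ge1$ and $0<\varepsilon\le1/2$.*

*(a) With nearest neighbors only ($r=1$),*
$$
P_A\ge1-T\sigma^c/\varepsilon .
$$

*(b) If $N=2$, $r=\lceil\sqrt T\,\rceil$, $0<\eta<1$ and $\sigma\le\sqrt\varepsilon\,(\eta e^{-\sqrt T})^C$, then $P_A\ge1-\eta$.*

The spacing required in (a) is polynomial in $T$, although $\|A_T\|$ may be exponentially large.

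*Proof.* Fix $0<\eta<1$. Let $n_*$ be the stopping time of the SALI test, with $n_*=T$ for a regular verdict.

*Step 1: comparison with singular values.* If $u$ is the most expanded unit vector, then $\|A_nw\|\ge s_1(n)|\langle w,u\rangle|$. Thus, except with probability $\eta/4$,
$$
\|A_nw_i\|\ge c\eta\,s_1(n)/T\qquad(n\le T,\ i=1,2).
$$
Since $\mathrm{SALI}\le\sqrt2\,\mathrm{GALI}_2$, this gives $\mathrm{SALI}(n)\le C(T/\eta)^2s_2(n)/s_1(n)$. Consequently
$$
s_2(n)/s_1(n)\ge\vartheta:=c\varepsilon(\eta/T)^2\qquad(0\le n<n_*). \tag{11}
$$

*Step 2: the stretching before the test stops.* We claim that $\Lambda_{n_*}\le L$, where
$$
L=\min\{C\vartheta^{-1/2},b^T\}\quad(N=2),\qquad L=C\sqrt T\,\vartheta^{-2}\quad(N=3).
$$
Since $\Lambda_{n_*}\le b\Lambda_{n_*-1}$, it suffices to bound $s_1(n)$ for $n<n_*$. For $N=2$ the bound follows from (1) and (11).

For $N=3$, let $u_j$ be a unit vector with $\|A_ju_j\|=s_3(j)$. Let $\operatorname{dist}$ denote the sine of the angle between two lines, which is a metric. For any unit vector $w$,
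$$
s_2(j)\operatorname{dist}(w,u_j)\le\|A_jw\|\le s_3(j)+s_1(j)\operatorname{dist}(w,u_j). \tag{12}
$$
For $j<n_*$, Eqs. (1) and (11) give $s_3(j)\le C/(\vartheta s_1(j)^2)$. Singular values change by bounded factors in one step, so (12) with $w=u_{j-1}$ gives
$$
\operatorname{dist}(u_{j-1},u_j)\le C\,\frac{s_3(j)}{s_2(j)}\le\frac C{\vartheta^2s_1(j)^3}. \tag{13}
$$
The unit vector $v$ along the flow satisfies $c_1\le\|A_jv\|\le1/c_1$ for all $j$ and some constant $c_1>0$.

Put $L_0=C_2\sqrt T/\vartheta$ with $C_2$ large, and suppose that $s_1(n)>L_0$ for some $n<n_*$. Let $k$ be the last time before $n$ with $s_1(k)\le L_0$. Then $s_1(k)\ge L_0/b$, so $s_3(k)\le c_1/2$. By (12),
$$
\operatorname{dist}(v,u_k)\ge c_1/(2L_0).
$$
Summing (13) over $k<j\le n$ gives
$$
\operatorname{dist}(u_k,u_n)\le CT/(\vartheta^2L_0^3)\le c_1/(4L_0).
$$
Hence $\operatorname{dist}(v,u_n)\ge c_1/(4L_0)$. Now (12) gives $s_2(n)\le CL_0$, and (11) gives $s_1(n)\le CL_0/\vartheta$. The claim follows.

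*Step 3: near ties are rare.* The map $w\mapsto A_nw/\|A_nw\|$ of the unit sphere has Jacobian $|\det A_n|/\|A_nw\|^N$. If $\Lambda_n\le L$, the density of $\hat v_2$, given $x$ and $w_1$, is therefore at most $CL^N$.

The directions for which the SALI is within a factor $1+3\delta$ of $\varepsilon$ have measure at most $C\delta$. Take $\delta=c\eta/(TL^N)$. Except with probability $\eta/4$, no such near tie occurs at any $n\le T$ with $\Lambda_n\le L$.

*Step 4: conclusion.* Exclude also $x\notin X_{\eta/4}$. By Lemma 2, the two tests now agree provided that $\delta_n\le\delta$ for all $n\le n_*$.

For (a), the numbers $g$, $L$ and $1/\delta$ are bounded by fixed powers of $T/(\varepsilon\eta)\ge2$. By (7) it suffices that $\sigma\le(\varepsilon\eta/T)^{1/c}$. Choose $\eta=T\sigma^c/\varepsilon$. If this number is at least 1, there is nothing to prove.

For (b), we have $g\le(e^{\sqrt T}/\eta)^C$ and $L\le CT/(\eta\sqrt\varepsilon)$. A large enough constant in the hypothesis gives $(gr\sigma L)^{2r}\le(\eta e^{-T})^{C''}$, with $C''$ as large as we wish. Since $L\le b^T$, Eq. (7) again gives $\delta_n\le\delta$. ∎

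### D. The Hénon–Heiles system and multidimensional Hamiltonians

We use a standard consequence of the Weierstrass preparation theorem. If a real analytic function $J$ on a connected manifold is not identically zero, then on each compact subset
$$
\operatorname{vol}\{|J|\le a\}\le Ca^\gamma\quad\text{for some }\gamma>0. \tag{14}
$$

Consider $H=\|p\|^2/2+U(q)$ with $\ell\ge2$ degrees of freedom, so that $N=2\ell-1$. Let $\mathcal L$ denote differentiation along the flow, and put
$$
S=\|p\|^2+\|\nabla U\|^2,\qquad 
J=\det(dH,\,dS,\,d\mathcal LS,\dots,d\mathcal L^{N-1}S).
$$

**Proposition 3.** *For all $\tau>0$ outside a discrete set, the arc length LD is resolving in each of the following cases.*

*(a) The Hénon–Heiles system, $U=\frac12(x^2+y^2)+x^2y-\frac13y^3$, on the bounded energy surface at any energy $0<H<1/6$.*

*(b) Any analytic potential on $\mathbb R^\ell$ having a nondegenerate minimum whose frequencies $\omega_i$ are distinct and different from 1, on the compact regular components of all but countably many energy surfaces.*

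*Proof.* We first show that $J\not\equiv0$ on $X$ is sufficient. The functions $M_k=\int_0^{k\tau}\sqrt S\,dt$ are analytic in the initial point and in $\tau$. Their Taylor expansions in $\tau$ give, on $X$,
$$
\det D\Phi=c_N\tau^{N(N+1)/2}\det\big(d\sqrt S,\dots,d\mathcal L^{N-1}\sqrt S\big)+\text{higher order terms},
$$
where $c_N$ is a nonzero multiple of a Vandermonde determinant. Passing from $\sqrt S$ and its time derivatives to $S$ and its time derivatives is an invertible triangular change of variables. So at a point where $J\neq0$, the determinant of $D\Phi$ vanishes only for a discrete set of $\tau$. For any other $\tau$, Eq. (14) shows that $\kappa=c\,|\det D\Phi|$ satisfies Definition 2.

(a) Give the positions weight 2 and the momenta weight 3. Put $u=x^2+y^2$ and $U_3=x^2y-y^3/3$. The parts of $H$ and $S$ of highest weight are
$$
H_0=\|p\|^2/2+U_3,\qquad S_0=u^2 .
$$
The part of $\mathcal L$ that raises the weight is the derivative $\mathcal L_0$ along the flow of $H_0$. We have
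$$
\mathcal L_0u=2\,q\cdot p,\qquad \mathcal L_0^2u=4H_0-10U_3 .
$$
Up to nonzero constant factors, the part of $J$ of highest weight is therefore
$$
J_0=u^3\det\big(dH_0,\,du,\,d(q\cdot p),\,dU_3\big)\propto u^3(x^3-3xy^2)(xp_y-yp_x).
$$

For any energy $\mathcal E$, the polynomial $H-\mathcal E$ is irreducible over $\mathbb C$. Indeed, it is quadratic in $p_x$, and the cubic $p_y^2+2U-2\mathcal E$ is not a square. If $J$ vanished on the smooth real hypersurface $X$, then $H-\mathcal E$ would divide $J$, and so $H_0$ would divide $J_0$.

This is impossible. Choose $q$ with $U_3<0$ and $x^3\ne3xy^2$, and choose $p\perp q$ with $\|p\|^2=-2U_3$. Then $H_0=0$ but $J_0\ne0$.

(b) The lowest order Taylor term of $J$ at the minimum is the corresponding determinant for the linearized system. In normal modes put $\xi_i=(p_i^2-\omega_i^2q_i^2)/2$. For the linearized system,
$$
S=\text{a conserved quantity}+\sum_i(1-\omega_i^2)\xi_i,\qquad \mathcal L^2\xi_i=-4\omega_i^2\xi_i .
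$$
By Vandermonde's formula, $\mathcal LS,\dots,\mathcal L^{2\ell}S$ are invertible linear combinations of the $\xi_i$ and $\mathcal L\xi_i$. Their differentials thus have rank $2\ell$ almost everywhere.

Suppose that the linearized determinant vanished identically. Then, on an open set, some $d\mathcal L^kS$ with $k\le2\ell-2$ would be a combination, with smooth coefficients, of $dH,dS,\dots,d\mathcal L^{k-1}S$. Applying $\mathcal L$ repeatedly would put all later differentials in this span, whose dimension is at most $2\ell-1$. This is a contradiction, so $J\not\equiv0$ on $\mathbb R^{2\ell}$.

Take a countable dense family of lines on which $J\not\equiv0$. Each line contains only countably many zeros of $J$, and every smooth hypersurface meets one of the lines. Hence $J$ can vanish identically on only countably many components of energy surfaces. ∎

Part (b) covers the $\beta$-Fermi–Pasta–Ulam–Tsingou chain with $\beta>0$ and fixed ends whenever 3 does not divide $\ell+1$, since $\omega_k=2\sin\frac{k\pi}{2\ell+2}$.

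### E. The 2D standard map

Consider
$$
x_1'=x_1+x_2',\qquad x_2'=x_2+\chi(x_1)\pmod 1,\qquad \chi(\xi)=\frac K{2\pi}\sin2\pi\xi .
$$
Here the subscripts label the coordinates, which are taken in $[0,1)$.

**Proposition 4.** *For every $K\neq0$ and every rational $0<p<1$, the $p$-norm LD is resolving.*

This includes the value $p=1/2$ used in Ref. [6].

*Proof.* Use the analytic coordinates $(\xi,\zeta)=(x_1,x_1')$ on the torus. Then $M_1=|v_1|^p+|v_2|^p$ and $M_2-M_1=|v_3|^p+|v_4|^p$, where
$$
v_1=\zeta-\xi,\quad v_2=\chi(\xi)+m_2,\quad v_3=\zeta-\xi+\chi(\zeta)+m_3,\quad v_4=\chi(\zeta)+m_4 .
$$
The integers $m_i$ are bounded. They change only where one of the six coordinates of the point and its first two iterates crosses $0$ modulo 1.

Put $y_i=\operatorname{sgn}(v_i)|v_i|^{1-p}$. Differentiation in the coordinates $(\xi,\zeta)$ gives $y_1y_2y_3y_4\det D\Phi=p^2Q$, where
$$
Q=\big(y_1\chi'(\xi)-y_2\big)\big(y_4(1+\chi'(\zeta))+y_3\chi'(\zeta)\big)+y_2y_4 .
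$$
Write $1-p=k/l$ with positive integers $k,l$. For fixed $m=(m_2,m_3,m_4)$, let $\Pi_m$ be the product of $Q$ over all complex roots of the four equations $y_i^{2l}=v_i^{2k}$. By symmetry, $\Pi_m$ is a real polynomial in the $v_i$, $\chi'(\xi)$ and $\chi'(\zeta)$. It is thus an entire function of $(\xi,\zeta)$.

Fix a real $\zeta$ with $\chi'(\zeta)\ne0$, and let $\xi=\mathrm it$ with $t\to\infty$. For every choice of roots, $y_4$ is bounded and
$$
|y_1|\asymp|y_3|\asymp t^{1-p},\qquad |y_2|\asymp e^{2\pi(1-p)t},\qquad |\chi'(\xi)|\asymp e^{2\pi t}.
$$
The term $y_1y_3\chi'(\xi)\chi'(\zeta)$ therefore dominates in every factor, and $\Pi_m\not\equiv0$.

On the real unit square all roots and all factors are bounded. Hence
$$
|\det D\Phi|\ge c|\Pi_m|,\qquad \|D\Phi\|\le C/\min_i|v_i| .
$$
Let $\kappa$ be a small constant times the product of the four $|v_i|$, of $|\Pi_m|$, and of $|\sin\pi z|$ for the six coordinates $z$ above. A ball of radius $\kappa$ avoids the jumps and the zeros of the $v_i$, so $\Phi$ extends to it as a bounded holomorphic function. The last two inequalities give $\|D\Phi^{-1}\|\le1/\kappa$. Finally, (14) applies to the product for each of the finitely many $m$. ∎

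Theorems 1 and 2 thus hold for both test models of Ref. [6].

### F. Optimality in grid spacing and computation time

The power of $\Lambda_n$ in (10) cannot be lowered. Since $\Phi$ is bounded and the coefficients in (3) have modulus at most $1/l$,
$$
\|Y_n\|\le C(1+\ln r)/\sigma .
$$
The matrix that $Y_n$ approximates has norm at least $c\,\kappa(x_n)\|A_n\|$. The approximation must therefore fail once $\sigma\|A_n\|$ exceeds $C(1+\ln r)/\kappa(x_n)$. On $X_\eta$, with $r$ as in Corollary 1, this bound is polynomial in $n$. For an orbit with maximum LE $\lambda_1>0$, both the sufficient and the necessary spacing are thus $e^{-\lambda_1n+o(n)}$. Proposition 2 alone would require $e^{-(N+1)\lambda_1n+o(n)}$.

The proof of Proposition 1 uses neither an invariant measure nor the fact that the same map acts at each step. It applies to an analytic curve under any sequence of maps with common bounds $\rho$ and $b$. In this class, $\sqrt n$ is optimal.

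To see this, start from $F_0(t)=\cos t$. For $k=0,1,2,\dots$, apply $z\mapsto z^2-2^{-2k-1}$ once and then $z\mapsto2z$ exactly $k$ times. All real images stay in $[-1,1]$, and $|F_j'|\le1$ for every $j$. After $n=k(k+1)/2$ steps,
$$
F_n(t)=2^{-k}\cos(2^kt).
$$
For real $t$ and $a>0$ we have $|F_n(t+\mathrm ia)-F_n(t)|\ge2^{-k}(\sinh(2^ka)-1)$. Hence, for large $k$,
$$
R_n\le Ck2^{-k}\le e^{-c\sqrt n}
$$
at every $t$, although no derivative has grown. We do not know whether this loss can occur for a single conservative map.

## IV. SUMMARY AND DISCUSSION

We have shown that the LDs of neighboring orbits, recorded at $N+1$ consecutive times, recover the tangent map, and with it the SALI, the GALIs and the whole Lyapunov spectrum. The recovery holds in any dimension and up to the saturation scale of the grid, apart from a subexponential factor. For the standard map and the Hénon–Heiles system, it replaces an observed percentage of agreement by a proven bound that tends to 100% as a power of the spacing, with no fitted threshold. We assumed no hyperbolicity, ergodicity or rate of convergence of the LEs, so sticky orbits need no separate treatment.

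The results have the following limits.

- They assume exact orbits and exact arithmetic, and the constants have not been evaluated. We performed no simulations and make no claim about accuracy at a particular spacing, such as those of Ref. [6].
- The MNLD needs neighbors in all $N$ directions and the short auxiliary orbits in (4). We claim no gain in CPU time.
- Theorem 2 compares two finite time tests. A sticky orbit that the SALI has not detected by time $T$ is normally missed by the LD test too.
- For flows, the rank condition was verified for the arc length LD. Initial conditions are sampled on the energy surface rather than on a Poincaré section, and deviation vectors are tangent to that surface.

Natural next steps are to include round-off errors, and to decide whether conservation of volume reduces the loss $e^{C\sqrt n}$ to a power of $n$.
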